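\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\hb}{\hat\beta}
\newcommand{\hS}{\hat S}
\newcommand{\hr}{\hat r}
\newcommand{\cN}{\mathcal N}
\DeclareMathOperator{\trace}{trace}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Leave-one-out predictive inference requires stability\\ and fails for best subset selection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Leave-one-out prediction intervals are known to be valid, conditionally on the training data, if the underlying predictor is stable. We prove the converse for least squares with an arbitrary, possibly non-convex penalty in the Gaussian linear model with $\limsup p/n<1$. For estimators with bounded error, validity at all levels is equivalent to stability, and both are equivalent to the absence of distant near-minimizers of the objective. We then show that best subset selection is unstable for every limit of $p/n$ in $(0,1)$ and every fixed penalty level, including that of Mallows' $C_p$. With probability bounded away from zero, leave-one-out cross validation misses the entire optimism caused by selection, although the selection is repeated in every fold. Thus it is inconsistent for the prediction error, and the jackknife, the jackknife+ and full conformal prediction all undercover conditionally on the training data. For suitable parameters their conditional coverage comes arbitrarily close to zero. Cross validation consistently estimates the error distribution of its own best subset fits if, and only if, the size of the folds diverges.
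\end{abstract}

\section{Introduction}

A prediction rule is usually trained once and applied many times. Its user therefore wants to know how well the rule obtained from the given sample $T_n=(x_i,y_i)_{i=1}^n$ predicts a new response $y_0$ from a new feature vector $x_0$. The standard answer is to omit one observation at a time, to repeat the whole fitting procedure, and to record the error $\hat u_i$ made on the omitted observation. The mean of the $\hat u_i^2$ estimates the mean squared prediction error. Their empirical quantiles $\hat q_\alpha$, added to the point prediction $\hat y_0$, give the leave-one-out, or jackknife, interval $[\hat y_0+\hat q_{\alpha_1},\hat y_0+\hat q_{\alpha_2}]$.

Steinberger and Leeb (2023) proved that the coverage probability of this interval given $T_n$ approaches $\alpha_2-\alpha_1$, provided that omitting one observation hardly changes the prediction. Their result allows the dimension $p$ to be proportional to $n$. It leaves open how much the stability assumption matters. The assumption could be an artifact of the proof, since large perturbations of the individual residuals might average out. It could also be harmless, in the sense that only contrived or ill-conditioned procedures violate it. We show that neither is the case.

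We obtain three results. First, for penalized least squares in the Gaussian linear model, stability is \emph{necessary} for training conditional validity of the leave-one-out interval (Theorem~\ref{thm:converse}). The penalty is arbitrary. It need not be convex, separable or finite, so constrained least squares over any closed set is included.

Second, best subset selection is unstable, and we describe how cross validation then fails (Theorem~\ref{thm:bss}). Selecting variables once and cross validating only the refit is a well-known mistake, and the usual advice is to repeat the selection in every fold. We show that, on a non-vanishing fraction of training samples, following this advice makes no difference. This happens with independent Gaussian regressors, Gaussian errors and any positive limit $p/n\to\kappa<1$, however small. The jackknife+ and full conformal prediction fail on the same samples and by the same amount.

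Third, the failure persists for folds of any bounded size. This yields an exact condition on the fold size under which cross validation estimates the error distribution of the models that it fits (Corollary~\ref{cor:folds}).

Subsection~\ref{sec:related} reviews earlier work and Subsection~\ref{sec:notation} fixes notation. Section~\ref{sec:main} treats general penalties, and Section~\ref{sec:bss} specializes to best subset selection. Further remarks and the proofs are in the appendices.

\subsection{Related work}\label{sec:related}

\subsubsection{Cross validation and stability}

The sufficient conditions of Steinberger and Leeb (2023) were weakened by Amann, Leeb and Steinberger (2023), who also show that, under a moment bound, stability essentially cannot be dropped. This is the closest precursor of Theorem~\ref{thm:converse}, which gives an exact equivalence for each individual penalized least squares estimator. Necessity of weaker properties, which concern the stability of the risk, is studied by Kearns and Ron (1999) and by Nachum, Urbanke and Weinberger (2025). For convex penalties there is an extensive positive theory of leave-one-out methods in proportional dimension; see, e.g., Zou et al.\ (2024) and Bellec (2025).

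\subsubsection{The jackknife+ and conformal prediction}

Full conformal prediction (Vovk, Gammerman and Shafer, 2005) and the jackknife+ (Barber et al., 2021) control the unconditional coverage probability without stability. Bian and Barber (2023) show that they need not control the training conditional one. Their proof uses a specially constructed algorithm, and their simulations use least squares with $p\approx n$. Positive results are due to Liang and Barber (2025), under stability, and to Gibbs and Cand\`es (2025), for ridge-regularized convex regression in proportional dimension. The latter authors point out that the known counterexample corresponds to no common implementation. To our knowledge, Theorem~\ref{thm:bss} is the first proof of failure for a standard regression method in a well-conditioned problem.

\subsubsection{Subset selection}

Breiman (1996) argued, from a simple special case and from simulations, that subset selection is unstable. Breiman and Spector (1992) observed that it is better assessed with a few large folds than by leave-one-out. Our results give a precise form to the first claim and theoretical support to the second. They concern estimation of the prediction error, and so differ from the inconsistency of leave-one-out as a model selector (Shao, 1993). Using the replica method and experiments, Obuchi and Sakata (2019) relate multiple solutions of non-convex regression problems to the breakdown of an approximate cross validation formula.

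Three ideas in our proofs come from elsewhere. The transformation \eqref{eq:iso} is a continuous analog of the injection in Ta-Shma's (2015) proof of the isolation lemma of Mulmuley, Vazirani and Vazirani (1987). Our treatment of nearly optimal subsets is guided by the physical picture of marginal stability and avalanches in spin glasses (M\"uller and Wyart, 2015), and by the cavity method. Finally, we measure optimism through the search degrees of freedom of Tibshirani (2015); see also Mikkelsen and Hansen (2018).

\subsection{Preliminaries and notation}\label{sec:notation}

The pairs $(x_i,y_i)$, $0\le i\le n$, are i.i.d.\ with
\[
y_i=x_i'\beta+\sigma v_i,\qquad x_i\sim N(0,\Sigma),\qquad v_i\sim N(0,1)\text{ independent of }x_i,
\]
where $\sigma>0$ and $\Sigma$ is a positive definite $p\times p$ matrix. We write $T_n=(X,Y)$ and $v=(v_1,\dots,v_n)'$. A \emph{penalty} is a non-random, lower semicontinuous function $\pi:\R^p\to[0,\infty]$ that is not identically infinite. All of these objects may depend on $n$. Set
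\[
H(b)=\|Y-Xb\|^2+\pi(b),\qquad \hb=\operatorname{argmin}_b H(b),\qquad \Gamma(b)=H(b)-H(\hb),\qquad \hr=Y-X\hb .
\]
The minimizer is almost surely unique, because $X$ has full column rank and $2X\hb$ is a subgradient of the convex function $Y\mapsto\|Y\|^2-\min H$.

We split $[n]=\{1,\dots,n\}$ into $k$ folds of equal size $m=n/k$. The estimator $\hb^{(l)}$ is computed with the same penalty from the observations outside the $l$-th fold, and $\hat u_i=y_i-x_i'\hb^{(l)}$ for $i$ in that fold. Let $\hat F_n$ be the empirical distribution function of the $\hat u_i$, and let $\hat q_\alpha=\inf\{s:\hat F_n(s)\ge\alpha\}$. Given $T_n$, the prediction error $y_0-x_0'\hb$ has distribution function $\tilde F_n=\Phi(\cdot/\tau)$, where
\[
\tau^2=\sigma^2+\|\Sigma^{1/2}(\hb-\beta)\|^2 .
\]
We define $\tau_l$ in the same way from $\hb^{(l)}$. The symbol $\|\cdot\|$ denotes the Euclidean norm of a vector and the operator norm of a matrix.

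\section{Main results}\label{sec:main}

\subsection{Training conditional validity}

For $0\le\alpha_1<\alpha_2\le1$, the $k$-fold cross validation interval is
\[
PI^{(kCV)}_{\alpha_1,\alpha_2}=x_0'\hb+[\hat q_{\alpha_1},\hat q_{\alpha_2}].
\]
It is asymptotically training conditionally valid, or \emph{valid} for short, if $\P(y_0\in PI^{(kCV)}_{\alpha_1,\alpha_2}\mid T_n)\to\alpha_2-\alpha_1$ in probability. The estimator is \emph{stable} if
\[
\|\Sigma^{1/2}(\hb-\hb^{(1)})\|/\sigma\to0\quad\text{in probability.}
\]
In our model, this says exactly that the stability coefficient $\eta_{n,k}$ of Steinberger and Leeb (2023) tends to zero. Their Theorem~2.4 then gives the following statement.
\begin{enumerate}
\item[(SL)] If $k\to\infty$, $\tau/\sigma=O_P(1)$ and the estimator is stable, then $PI^{(kCV)}_{\alpha_1,\alpha_2}$ is valid for all $0\le\alpha_1<\alpha_2\le1$.
\end{enumerate}

\subsection{The necessity of algorithmic stability}

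The converse needs only the following condition. In particular, the estimator need not be consistent.
\begin{enumerate}
\item[\textbf{(C1)}] We have $\limsup p/n<1$, and $\tau/\sigma$ and $\tau_1/\sigma$ are bounded in probability.
\end{enumerate}

\begin{theorem}\label{thm:converse}
Let $k=n$. For any sequence of penalties satisfying {\rm(C1)}, the following are equivalent.
\begin{enumerate}
\item[i)] The leave-one-out interval is valid for all $0\le\alpha_1<\alpha_2\le1$.
\item[ii)] The estimator is stable.
\item[iii)] For every $R<\infty$,
\[
\sup\big\{\|\Sigma^{1/2}(b-\hb)\|/\sigma:\ \Gamma(b)\le R\sigma^2\big\}\to0\quad\text{in probability.}
\]
\end{enumerate}
\end{theorem}

\begin{remark}
Condition iii) involves no resampling. It requires that coefficient vectors which fit as well as $\hb$, up to the contribution of a bounded number of observations, also make the same predictions. Every convex penalty satisfies it, because then $\Gamma(b)\ge\|X(b-\hb)\|^2$.
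\end{remark}

The substance of the theorem is that i) implies iii). The proof moves the responses towards their fitted values by a relative amount of order $K/n$. This keeps $\hb$ fixed, handicaps its competitors, and changes the law of the sample only contiguously. Validity at large $K$ determines how the fit reacts locally to the omission of an observation. At $K=1$, a distant competitor then removes a fixed proportion of the leave-one-out residuals from a neighborhood of zero, and a convexity argument shows that nothing can replace them.

\section{Best subset selection with many variables}\label{sec:bss}

\begin{enumerate}
\item[\textbf{(C2)}] For constants $\kappa\in(0,1)$, $\lambda>0$ and $B_0\ge0$, we have $p/n\to\kappa$, $\Sigma=I_p$, $\max_j|\beta_j|\le B_0\sigma/\sqrt n$ and $\pi(b)=\lambda\sigma^2\,\#\{j:b_j\ne0\}$.
\end{enumerate}
The bound on $\beta$ is the usual scaling for a dense signal with bounded signal-to-noise ratio. The choice $\lambda=2$ is selection by Mallows' $C_p$, or AIC, with known error variance.

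Let $\hS$ be the support of $\hb$, and set
\[
\theta=1-|\hS|/n,\qquad \bar\tau^2=\frac{\|\hr\|^2}{n\theta^2}.
\]
Thus $\bar\tau^2$ is the generalized cross validation estimate of an analyst who ignores that $\hS$ was chosen from the data, and the $\hr_i/\theta$ are the corresponding residuals.

We consider three prediction sets of nominal level $1-\alpha$. The first is $PI^{(kCV)}_{\alpha/2,1-\alpha/2}$. The second is the CV+ interval, which is the jackknife+ if $m=1$. With $l(i)$ denoting the fold of $i$, its endpoints are the $\lfloor\alpha(n+1)\rfloor$-th smallest of the $x_0'\hb^{(l(i))}-|\hat u_i|$ and the $\lceil(1-\alpha)(n+1)\rceil$-th smallest of the $x_0'\hb^{(l(i))}+|\hat u_i|$. The third is the full conformal set. If $\hb^+$ is computed from $T_n$ together with $(x_0,y_0)$, this set covers $y_0$ precisely when $|y_0-x_0'\hb^+|$ is at most the $\lceil(1-\alpha)(n+1)\rceil$-th smallest of the $|y_i-x_i'\hb^+|$, $i\in[n]$.

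\begin{theorem}\label{thm:bss}
Assume {\rm(C2)}. There is a constant $\gamma=\gamma(\kappa,\lambda,B_0)\in(0,1)$ with the following property. For every fixed fold size $m$, every $\alpha\in(0,1)$ and every $\eps>0$, the probability that the following statements all hold has a positive limit inferior.
\begin{enumerate}
\item[a)] $\bar\tau\le\gamma\tau$.
\item[b)] $\frac1n\sum_{i=1}^n(\hat u_i-\hr_i/\theta)^2\le\eps\sigma^2$ and $\frac1k\sum_{l=1}^k\|\hb^{(l)}-\hb\|^2\le\eps\sigma^2$.
\item[c)] Each of the three prediction sets $PI$ satisfies, with $q=\Phi^{-1}(1-\alpha/2)$,
\[
\Big|\P(y_0\in PI\mid T_n)-\big(2\Phi(q\bar\tau/\tau)-1\big)\Big|\le\eps .
\]
\end{enumerate}
If $B_0=0$ and $1-\kappa\le\lambda$, then $\gamma$ can be chosen so that $\gamma\to0$ as $\lambda\to0$.
\end{theorem}

Since $2\Phi(q\gamma)-1<1-\alpha$, all three methods undercover by a fixed amount on a non-vanishing fraction of training samples. In contrast, by Theorem~\ref{thm:converse} the leave-one-out interval is valid under the same data distribution for least squares in any non-random submodel.

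Let $\bar F_n=\frac1k\sum_l\Phi(\cdot/\tau_l)$ be the average conditional error distribution of the $k$ models that cross validation fits.

\begin{corollary}\label{cor:folds}
Assume {\rm(C2)}.
\begin{enumerate}
\item[i)] For fixed $m$, best subset selection is not stable along any subsequence, and
\[
\liminf_{n\to\infty}\P\Big(\frac1n\sum_{i=1}^n\hat u_i^2\le\gamma\tau^2\Big)>0 .
\]
\item[ii)] For fold sizes $m=m_n$, we have $\E\|\hat F_n-\bar F_n\|_\infty\to0$ if, and only if, $m_n\to\infty$.
\end{enumerate}
\end{corollary}

\begin{proof}
Instability follows from (SL) together with a) and c). The display follows from a), b) and $\tau\ge\sigma$. Given $\hb^{(l)}$, the residuals of the $l$-th fold are i.i.d.\ $N(0,\tau_l^2)$. Hence the Dvoretzky--Kiefer--Wolfowitz inequality yields $\E\|\hat F_n-\bar F_n\|_\infty=O(m^{-1/2})$. If $m_n\not\to\infty$, pass to a subsequence on which $m_n$ is constant. The vector $\hr/\|\hr\|$ is uniform on the sphere, so the empirical distribution function of the $\hr_i/\theta$ is uniformly close to $\Phi(\cdot/\bar\tau)$ with probability tending to one. For small $\eps$, statement b) then puts $\hat F_n$ close to $\Phi(\cdot/\bar\tau)$ and $\bar F_n$ close to $\Phi(\cdot/\tau)$. These two functions are separated by a).
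\end{proof}

\section*{References}
{\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}
\item Amann, N., H. Leeb and L. Steinberger (2023). Uncertainty quantification via cross-validation and its variants under algorithmic stability. arXiv:2312.14596.
\item Barber, R. F., E. J. Cand\`es, A. Ramdas and R. J. Tibshirani (2021). Predictive inference with the jackknife+. \emph{Ann. Statist.} 49, 486--507.
\item Bellec, P. C. (2025). Simultaneous analysis of approximate leave-one-out cross-validation and mean-field inference. arXiv:2501.02624.
\item Bian, M. and R. F. Barber (2023). Training-conditional coverage for distribution-free predictive inference. \emph{Electron. J. Stat.} 17, 2044--2066.
\item Breiman, L. (1996). Heuristics of instability and stabilization in model selection. \emph{Ann. Statist.} 24, 2350--2383.
\item Breiman, L. and P. Spector (1992). Submodel selection and evaluation in regression. The X-random case. \emph{Internat. Statist. Rev.} 60, 291--319.
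\item Gibbs, I. and E. J. Cand\`es (2025). Characterizing the training-conditional coverage of full conformal inference in high dimensions. arXiv:2502.20579.
\item Kearns, M. and D. Ron (1999). Algorithmic stability and sanity-check bounds for leave-one-out cross-validation. \emph{Neural Comput.} 11, 1427--1453.
\item Liang, R. and R. F. Barber (2025). Algorithmic stability implies training-conditional coverage for distribution-free prediction methods. \emph{Ann. Statist.} 53; arXiv:2311.04295.
\item Mikkelsen, F. R. and N. R. Hansen (2018). Degrees of freedom for piecewise Lipschitz estimators. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 54, 819--841.
\item M\"uller, M. and M. Wyart (2015). Marginal stability in structural, spin, and electron glasses. \emph{Annu. Rev. Condens. Matter Phys.} 6, 177--200.
\item Mulmuley, K., U. V. Vazirani and V. V. Vazirani (1987). Matching is as easy as matrix inversion. \emph{Combinatorica} 7, 105--113.
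\item Nachum, I., R. Urbanke and T. Weinberger (2025). The structure of cross-validation error: stability, covariance, and minimax limits. arXiv:2511.03554.
\item Obuchi, T. and A. Sakata (2019). Cross validation in sparse linear regression with piecewise continuous nonconvex penalties and its acceleration. arXiv:1902.10375.
\item Shao, J. (1993). Linear model selection by cross-validation. \emph{J. Amer. Statist. Assoc.} 88, 486--494.
\item Steinberger, L. and H. Leeb (2023). Conditional predictive inference for stable algorithms. \emph{Ann. Statist.} 51, 290--311; arXiv:1809.01412.
\item Ta-Shma, N. (2015). A simple proof of the isolation lemma. \emph{Electron. Colloq. Comput. Complex.}, TR15-080.
\item Tibshirani, R. J. (2015). Degrees of freedom and model search. \emph{Statist. Sinica} 25, 1265--1296.
\item Vershynin, R. (2018). \emph{High-Dimensional Probability}. Cambridge University Press.
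\item Vovk, V., A. Gammerman and G. Shafer (2005). \emph{Algorithmic Learning in a Random World}. Springer.
\item Zou, H., A. Auddy, K. Rahnama Rad and A. Maleki (2024). Theoretical analysis of leave-one-out cross validation for non-differentiable penalties under high-dimensional settings. arXiv:2402.08543.
\end{list}}

\appendix

\section{Discussion and further remarks}

\begin{remark}[Stability observed on one sample]
By Theorem~\ref{thm:bss}.b), the refitted coefficient vectors are close to $\hb$ on the very samples on which we exhibit the failure. Finding that the leave-one-out fits agree on the data at hand is therefore no guarantee that the interval is reliable.
\end{remark}

\begin{remark}[Scope]
We obtain no explicit lower bound on the probability in Theorem~\ref{thm:bss}, and it may be small. Both theorems use Gaussian data and $\limsup p/n<1$. They concern exact minimizers with a non-random penalty, and so do not cover stepwise search or a data-driven $\lambda$. Corollary~\ref{cor:folds}.ii) concerns $\bar F_n$. We do not know whether slowly growing folds also estimate the error distribution $\tilde F_n$ of the best subset fit to the full sample.
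\end{remark}

\section{Proofs of main results}

After rescaling $Y$ and reparametrizing the penalty, we may assume that $\sigma=1$ and $\Sigma=I_p$. Put $r(b)=Y-Xb$ and $d(b)=\|X(b-\hb)\|^2/n$. For $K>0$ and $a=\sqrt{1+K/n}$, define the transformed sample
\begin{equation}\label{eq:iso}
T_n^K=(X^K,Y^K)=\big(aX,\ aY-(a-a^{-1})\hr\big).
\end{equation}
A superscript $K$ marks quantities computed from $T_n^K$. Expanding the square gives
\begin{equation}\label{eq:isoid}
r^K(b)=a^{-1}\hr-aX(b-\hb),\qquad \hb^K=\hb,\qquad \Gamma^K(b)=\Gamma(b)+Kd(b).
\end{equation}

\begin{lemma}\label{lem:contig}
Assume {\rm(C1)} and fix $K$. The law of $T_n^K$ is absolutely continuous. Along any subsequence, $\P(T_n\in E_n)\to0$ implies $\P(T_n^K\in E_n)\to0$. Consequently, $\liminf\P(T_n^K\in E_n)>0$ implies $\liminf\P(T_n\in E_n)>0$.
\end{lemma}

\begin{proof}
For fixed $X$, the map $Y\mapsto X\hb$ is monotone, and $Y^K=a^{-1}Y+(a-a^{-1})X\hb$. Hence $Y\mapsto Y^K$ has an $a$-Lipschitz inverse on its range. The preimage of a Borel set $E$ under $T_n\mapsto T_n^K$ therefore has Lebesgue measure at most $a^{n-np}$ times that of $E$. With $\varphi$ the density of $T_n$ and $V=a^{n-np}\varphi(T_n)/\varphi(T_n^K)$, it follows that
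\[
\P(T_n^K\in E,\ V\le C)\le C\,\P(T_n\in E)\quad\text{for every }C>0.
\]
Finally, $\|X\|_F^2=np+O_P(n)$ and $\|v\|^2+\|\hr\|^2=O_P(n)$, so that
\[
2\log V=(n-np)\log(1+K/n)+\tfrac Kn\|X\|_F^2+\|av-(a-a^{-1})\hr\|^2-\|v\|^2=O_P(1).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:converse}}

Optimality of $\hb^{(1)}$ in the reduced sample gives $\Gamma(\hb^{(1)})\le\hat u_1^2=O_P(1)$. Thus iii) implies ii), and ii) implies i) by (SL). Now suppose that i) holds and iii) fails.

\emph{Step 1: Omitting a random direction.} For a fixed sample and a unit vector $\omega\in\R^n$, let
\[
\Delta(\omega)=\sup_b\{(\omega'r(b))^2-\Gamma(b)\}.
\]
Let $b_\omega$ be the maximizer and $u_\omega=\omega'r(b_\omega)$. Then
\begin{equation}\label{eq:Delta}
(\omega'\hr)^2\le\Delta(\omega)=u_\omega^2-\Gamma(b_\omega).
\end{equation}
If $\omega'$ is the $i$-th row of an orthogonal matrix $O$, then $u_\omega$ is the $i$-th leave-one-out residual of $(OX,OY)$. This sample has the same law and the same $\tau$ as $T_n$. So $b_\omega$ is almost everywhere unique, and the distribution function $F_{T_n}$ of $u_\omega$ under a uniform $\omega$ is the average of $\hat F_n$ over all $O$.

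Condition i) with $\alpha_1=0$ gives $\tilde F_n(\hat q_\alpha)\to\alpha$ for every $\alpha\in(0,1)$, and hence $\E\|\hat F_n-\tilde F_n\|_\infty\to0$. By Jensen's inequality, $\|F_{T_n}-\Phi(\cdot/\tau)\|_\infty\to0$ in probability. By Lemma~\ref{lem:contig}, the same is true for $T_n^K$ with $K$ fixed, and thus also for some sequence $K_n\to\infty$ with $1\le K_n\le\log n$.

Along a subsequence, we can therefore choose \emph{non-random} samples with the following properties, where $\rho,\tau,c,R$ now denote positive constants:
\begin{itemize}
\item $\|\hr\|^2/n\to\rho^2$, and the squared distance of $Y$ from the column span of $X$ is at least $cn$;
\item for both $K=1$ and $K=K_n$, the variable $u^K_\omega$ converges in law to $N(0,\tau^2)$;
\item there is a vector $b_1$ with $\Gamma(b_1)\le R$ and $d(b_1)\ge c$.
\end{itemize}
From now on only $\omega$ is random. Write
\[
\omega=\sin(s/\|\hr\|)\,\hr/\|\hr\|+\cos(s/\|\hr\|)\,\xi ,
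\]
where the cosine is non-negative and $\xi$ is uniform on the unit sphere of $\hr^\perp$. The coordinate $s$ is independent of $\xi$, and its density converges uniformly to that of $N(0,\rho^2)$.

For fixed $\xi$, put $u_b^K(s)=\omega'r^K(b)$. By \eqref{eq:isoid}, uniformly for bounded $s$ and $K\le\log n$,
\begin{equation}\label{eq:der}
(u_b^K)'=1+O(\sqrt{d(b)})+o(1),\qquad (u^K_b)''=-u_b^K/\|\hr\|^2,\qquad |u_b^K|\le|s|+2\sqrt{nd(b)} .
\end{equation}
So $(u_b^K)^2$ is convex on any given bounded interval, if $n$ is large and $d(b)$ is below a small constant.

\emph{Step 2: The local reaction is linear.} Let $K=K_n$ and $R_n=K_n^{1/3}$, and define
\[
D_n(s)=\max\{u_b^K(s)^2-\Gamma^K(b):\ \Gamma^K(b)\le R_n\}\ge0 .
\]
All admissible $b$ have $d(b)\le K_n^{-2/3}$, so $D_n$ is eventually convex on every bounded interval. At the random point $s$ we have $D_n(s)\le(u_\omega^K)^2=O_P(1)$. By convexity, $D_n=O_P(1)$ uniformly on bounded intervals.

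For fixed $s$, the function
\[
\xi\mapsto\sqrt{D_n(s)+R_n}=\max_b\sqrt{u_b^K(s)^2+R_n-\Gamma^K(b)}
\]
is Lipschitz with constant $2\sqrt nK_n^{-1/3}$. By concentration on the sphere it fluctuates by $O_P(K_n^{-1/3})$, so $D_n(s)$ is within $O_P(K_n^{-1/6})$ of its median. Along a further subsequence, $D_n$ thus converges in probability to a non-random convex function $f\ge0$. By convexity the convergence is locally uniform, and subgradients converge wherever $f$ is differentiable.

By \eqref{eq:Delta}, $b^K_\omega$ is admissible with probability tending to one. In that case, \eqref{eq:der} shows that $2u_\omega^K(1+o(1))$ is a subgradient of $D_n$ at $s$. Hence the non-decreasing function $f'/2$ maps $N(0,\rho^2)$ to $N(0,\tau^2)$, which forces $f'(s)=2\tau s/\rho$. Consequently, locally uniformly in $s$, any maximizer $b_s$ in the definition of $D_n(s)$ satisfies
\begin{equation}\label{eq:local}
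u^K_{b_s}(s)=\tau s/\rho+o_P(1),\qquad u_{b_s}^K(s)^2-\Gamma^K(b_s)\ge\tau s^2/\rho-o_P(1).
\end{equation}

\emph{Step 3: A bound on the mass near zero.} Now let $K=1$. Fix a small $t>0$ and define the convex function
\[
D(s)=\max\{u_b^1(s)^2-\Gamma^1(b):\ \Gamma^1(b)\le t\},\qquad|s|\le2t .
\]
We have $\Gamma^1\le\Gamma^{K_n}$ and $u^1_{b_s}-u_{b_s}^{K_n}=O(K_n/\sqrt n)$. If $(2t\tau/\rho)^2<t$, then \eqref{eq:local} shows that the $b_s$ are admissible here with probability tending to one. Hence, uniformly in $|s|\le 2t$,
\begin{equation}\label{eq:lower}
D(s)\ge\tau s^2/\rho-o_P(1).
\end{equation}

Let $\mu=\mu(\xi)=\inf_{|s|\le1}\Delta^1(\omega)\ge0$. This variable does not depend on $t$. By \eqref{eq:Delta}, $\Delta^1(\omega)\ge\frac32t^2$ for $|s|>2t$. So if $|u_\omega^1|\le t$, then $|s|\le2t$, $\Gamma^1(b_\omega^1)\le t$ and $\min D\le\mu\le t^2$. For almost every such $s$, \eqref{eq:der} gives $|D'(s)|\le2|u^1_\omega|(1+C\sqrt t)$, with $C$ independent of $t$.

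Put $\bar t=t(1+C\sqrt t)$, and let $[s_-,s_+]$ be the interval on which $|D'|\le2\bar t$. If it has positive length, it contains a minimizer of $D$, and \eqref{eq:lower} yields, for $\mu\le t^2$,
\begin{align*}
\int(t-|u_\omega^1|)_+\,ds&\le\int_{s_-}^{s_+}\big(\bar t-|D'(s)|/2\big)\,ds\\
&=\bar t(s_+-s_-)-\frac{D(s_+)+D(s_-)}2+\min D\ \le\ \frac{\rho}{\tau}\bar t^{\,2}+\mu+o_P(1).
\end{align*}
If the interval does not have positive length, or if $\mu>t^2$, the integral on the left vanishes.

\emph{Step 4: The distant competitor.} The angle between $\hr$ and the column span of $X$ is bounded away from zero. So the component of $X(b_1-\hb)$ in $\hr^\perp$ has squared length at least a constant times $nd(b_1)$. For any constant $C_1$, the event $|\xi'X(b_1-\hb)|\ge C_1\sqrt{d(b_1)}$ therefore has probability at least some $c_1>0$. For $|s|\le1$,
\[
|u^1_{b_1}(s)|\ge\tfrac12|\xi'X(b_1-\hb)|-1-C\sqrt{d(b_1)},\qquad \Gamma^1(b_1)\le R+d(b_1).
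\]
Since $d(b_1)\ge c$, a large $C_1$ gives $\P(\mu\ge1)\ge c_1$.

Pass to a subsequence along which $\mu\wedge1$ converges in law to some $\mu_\infty$. Integrating the bound of Step 3 over $\xi$ and letting $n\to\infty$, we obtain, for standard normal $N$,
\[
\E(t-\tau|N|)_+\le\frac1{\sqrt{2\pi}\,\rho}\Big((1-c_1)\frac\rho\tau\bar t^{\,2}+t^2\,\P(0<\mu_\infty\le t^2)\Big).
\]
The left-hand side equals $t^2(1+O(t^2))/(\sqrt{2\pi}\,\tau)$. Dividing by $t^2$ and letting $t\to0$ gives $1\le1-c_1$, a contradiction.\qed

\subsection{Proof of Theorem~\ref{thm:bss}}

Positive constants $c,C$ do not depend on $n$, $K$ or $\delta$, and may change from line to line. For $S\subseteq[p]$, let $X_S$ consist of the columns $X_j$, $j\in S$, and let $P_S$ project onto their span. Let $b_S\in\R^p$ be the least squares estimator in model $S$, and set
\[
r_S=r(b_S),\quad d(S)=d(b_S),\quad H(S)=\|r_S\|^2+\lambda|S|,\quad \Gamma(S)=H(S)-H(\hS).
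\]
With $z_j(S)=X_j'r_{S\setminus j}/\|(I-P_{S\setminus j})X_j\|$, we have $H(S\cup j)-H(S\setminus j)=\lambda-z_j(S)^2$. The cost of reversing the decision on variable $j$ alone is
\[
\Gamma_j:=\Gamma(\hS\triangle\{j\})=|z_j(\hS)^2-\lambda| .
\]
We use the events $\Omega\subseteq\Omega_X$ and the facts (G1) and (G2) of Appendix~\ref{sec:aux}. On $\Omega$ all $\|b_S\|$ are bounded, also after omitting a fold, so (C1) holds.

The Gaussian width of a finite set $\mathcal H$ of vectors is $w(\mathcal H)=\E_g\max_{h\in\mathcal H}g'h$, where $g$ is standard normal. For a family $\cN$ of subsets, $w(\cN)$ denotes the width of $\{b_S-\hb:S\in\cN\}$. Let
\[
\cN(R,\delta)=\{S:\Gamma(S)\le R,\ d(S)\le\delta\},\qquad\psi(\delta)=\sqrt{\delta\log(e/\delta)} .
\]
By Lemma~\ref{lem:elem}, on $\Omega$ and for large $n$,
\begin{equation}\label{eq:card}
|S\triangle\hS|\le C\delta n\ \text{ for }S\in\cN(R,\delta),\qquad\log|\cN(R,\delta)|\le Cn\psi(\delta)^2 .
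\end{equation}
The proof rests on the next two results, which are proved after the main argument. The first says that nearly optimal subsets close to $\hS$ cannot adapt to a new observation. This does not follow from \eqref{eq:card}, which allows exponentially many of them.

\begin{proposition}\label{prop:width}
For all $R,\eps>0$, $\ \lim_{\delta\to0}\limsup_n\P\big(w(\cN(R,\delta))>\eps\big)=0$.
\end{proposition}

\begin{lemma}\label{lem:opt}
There is a $\gamma<1$, with the properties stated in Theorem~\ref{thm:bss}, such that $\liminf_n\P(\bar\tau\le\gamma\tau)>0$.
\end{lemma}

Write $o_*(1)$ for terms that tend to zero in probability as first $n\to\infty$ and then $K\to\infty$. We show that, for the sample $T_n^K$, the left-hand sides in b) and c) are $o_*(1)$. Since $\tau^K=\tau$ and $\bar\tau^K=\bar\tau/a$, Lemma~\ref{lem:opt} then shows that, for some fixed $K$, the sample $T_n^K$ satisfies a)--c) with probability bounded away from zero. Lemma~\ref{lem:contig} transfers this to $T_n$.

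\emph{Step 1: The nearly optimal subsets of $T_n^K$.} On $\Omega$ we have $\|Y^K-Y\|\le CK/\sqrt n$. Hence, for all $S$ and $j$,
\begin{equation}\label{eq:pert}
\|b_S^K-b_S\|\le \frac{CK}n,\qquad|z_j^K(S)-z_j(S)|\le \frac{CK}{\sqrt n},\qquad\Gamma^K(S)\ge\Gamma(S)+Kd(b_S^K).
\end{equation}
For fixed $R$ and large $n$, the family $\cN^K=\{S:\Gamma^K(S)\le R\}$ is thus contained in $\cN(R,2R/K)$. By Proposition~\ref{prop:width} and (G2), the sets
\begin{equation}\label{eq:sets}
\{b_S^K-\hb:S\in\cN^K\}\quad\text{and}\quad\{(r_S^K-\hr^K)/\sqrt n:S\in\cN^K\}
\end{equation}
have width $o_*(1)$. Both contain the origin, so also $\max_h|g'h|=o_*(1)$ over either of them.

\emph{Step 2: A bound that does not depend on $K$.} Let $J$ be the first fold, and let $\Gamma^{(1)}$ be the analog of $\Gamma$ for $T_n$ without this fold. Comparing $H(\hb)$ with $H(\hb^{(1)})$ gives, for any sample,
\begin{equation}\label{eq:fold}
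\Gamma(\hb^{(1)})+\Gamma^{(1)}(\hb)=\|\hat u_J\|^2-\|\hr_J\|^2 .
\end{equation}
The estimator $b^*$ computed from $T_n^K$ without $J$ minimizes
\[
\Gamma^{(1)}(b)+Kd(b)+\|r(b)_J\|^2-\|r^K(b)_J\|^2 ,
\]
and it is bounded on $\Omega$. For bounded $b$, the difference of the last two norms squared is $O(K/\sqrt n)(\|r(b)_J\|+\|\hr_J\|)$. Comparing $b^*$ with $\hb$ and using \eqref{eq:fold}, we get
\[
\Gamma^{(1)}(b^*)\le\|\hat u_J\|^2+o(1)\big(\|r(b^*)_J\|+\|\hat u_J\|\big).
\]
For $i\in J$, let $\Xi_i$ be the variable of Lemma~\ref{lem:apriori} for the reduced sample and the test point $x_i$. Then $|r(b^*)_i|\le|\hat u_i|+\Xi_i+\Gamma^{(1)}(b^*)$. Together, on $\Omega$ and for large $n$,
\begin{equation}\label{eq:ui}
\|\hat u_J^K\|\le C\Big(1+\|\hat u_J\|^2+\sum_{i\in J}\Xi_i\Big).
\end{equation}
The right-hand side does not depend on $K$ and has a bounded fourth moment on $\Omega$.

\emph{Step 3: Proof of b).} If $S$ is the support of $b^*$, the usual deletion formula reads
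\[
\hat u_J^K=(I_m-(P_S)_{JJ})^{-1}(r_S^K)_J .
\]
The law of $T_n^K$ is invariant under rotations of $\R^n$, and these leave $\cN^K$ and $\theta$ unchanged. We may therefore replace the coordinate vectors indexed by $J$ with the columns of $G(G'G)^{-1/2}$, where $G$ is an independent standard Gaussian $n\times m$ matrix. Then (G1), \eqref{eq:card} and \eqref{eq:sets} give, uniformly over $\cN^K$,
\[
(P_S)_{JJ}=(1-\theta)I_m+o_*(1),\qquad(r_S^K)_J=\hr_J^K+o_*(1).
\]
By \eqref{eq:fold}, $\Gamma^K(b^*)\le\|\hat u_J^K\|^2$. By \eqref{eq:ui}, the support of $b^*$ thus lies in $\cN^K$ with probability close to one if $R$ is large, uniformly in $K$. Hence $\hat u_J^K-\hr^K_J/\theta=o_*(1)$. Moreover, $\|b^*-\hb\|^2\le C\|\hat u_J^K\|^2/K$ by \eqref{eq:isoid}. Because $\|\hr_J^K\|\le\|\hat u_J^K\|$, the bound \eqref{eq:ui} turns both statements into convergence in mean square on $\Omega$. The folds are exchangeable, and b) follows.

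\emph{Step 4: Proof of c).} All quantities in this step refer to $T_n^K$. The vector $\hr/\|\hr\|$ is uniform on the sphere. By b), the endpoints of the cross validation interval and of the CV+ interval are therefore $x_0'\hb\pm q\bar\tau+o_*(1)$.

For the conformal set, optimality of $\hb^+$ gives $\Gamma(\hb^+)\le(y_0-x_0'\hb)^2=O_P(1)$. Hence $d(\hb^+)=o_*(1)$, and the conformal threshold equals $q\theta\bar\tau+o_*(1)$. Also, the support $S$ of $\hb^+$ lies in $\cN^K$ with probability close to one if $R$ is large. The Sherman--Morrison formula, together with (G1), \eqref{eq:card}, \eqref{eq:sets} and \eqref{eq:trace}, gives
\[
y_0-x_0'\hb^+=\frac{y_0-x_0'b_S}{1+x_{0,S}'(X_S'X_S)^{-1}x_{0,S}}=\theta(y_0-x_0'\hb)+o_*(1).
\]
In all three cases, the event of coverage thus differs from $\{|y_0-x_0'\hb|\le q\bar\tau\}$ with vanishing probability. The latter event has conditional probability $2\Phi(q\bar\tau/\tau)-1$, and Markov's inequality completes the proof.\qed

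\subsection{Proof of Proposition~\ref{prop:width}}

We need to know that many variables are close to the selection threshold. Let $N_\eps=\#\{j:\Gamma_j\le\eps\}$. The following lemma is proved in the next subsection.

\begin{lemma}\label{lem:soft}
For every $\eps>0$, $\ \lim_{\chi\to0}\limsup_n\P(N_\eps\le\chi n)=0$.
\end{lemma}

The idea is to reverse $L$ such variables. This costs almost nothing, but it acts on the other variables like a Gaussian perturbation of strength $\sqrt L$. A family of positive width could use this perturbation to beat $\hS$.

Write $\cN=\cN(R,\delta)$, and let $o_*(1)$ now refer to the limit $n\to\infty$ followed by $\delta\to0$. On $\Omega$ we have $w(\cN)\le R+\E[\Xi\mid T_n]=O_P(1)$, by Lemma~\ref{lem:apriori}. It therefore suffices to treat the event $\eps<w(\cN)\le W$ for a fixed $W$. Fix an integer $L$, and let $M$ be an independent, uniformly chosen $L$-subset of $[p]$. Put
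\[
\cN_M=\{S\in\cN:S\cap M=\hS\cap M\}.
\]
For each $g$, the set that maximizes $g'(b_S-\hb)$ over $\cN$ belongs to $\cN_M$ with probability at least $1-CL\delta$, by \eqref{eq:card}. All maxima are non-negative, so $\E_Mw(\cN_M)\ge(1-CL\delta)w(\cN)$. Hence $w(\cN_M)\ge w(\cN)/2$ except with probability $2CL\delta$.

Let $E$ be the event that $\Omega$ and \eqref{eq:rip} hold, that $\eps<w(\cN)\le W$, that $\Gamma_j\le1/L$ for all $j\in M$, and that either $M\cap\hS=\emptyset$ or $M\subseteq\hS$. We claim that on $E$, uniformly in $S\in\cN_M$,
\begin{equation}\label{eq:cavity}
H(S\triangle M)-H(S)=\pm\big(\lambda L-(1+o_*(1))\|\zeta_S\|^2\big),\qquad\zeta_S-\zeta_{\hS}=G'h_S+o_*(1).
\end{equation}
Here the sign is $+$ in the first case and $-$ in the second, $\zeta_S\in\R^L$, and $G$ is a standard Gaussian matrix with $L$ columns. The vectors $h_S$ satisfy $h_{\hS}=0$ and $c\le\|h_S-h_{S'}\|/\|b_S-b_{S'}\|\le C$, and on $E$ they coincide with a family that is independent of $G$.

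\emph{The case $M\cap\hS=\emptyset$.} Here $\hS$ is the best subset avoiding $M$. That subset, and the family formed around it, are determined by $(M,X_{M^c},Y)$. Take $G$ from \eqref{eq:fresh} with $A=M$, and set
\[
\zeta_S=X_M'r_S/\sqrt{n\theta},\qquad h_S=(r_S-\hr)/\sqrt{n\theta}.
\]
Adding $M$ to $S$ lowers the residual sum of squares by $r_S'X_M(X_M'(I-P_S)X_M)^{-1}X_M'r_S$. By (G1) and \eqref{eq:card}, $X_M'(I-P_S)X_M=n\theta(I_L+o_*(1))$ uniformly. Since $\|X_M-G\|\,\|h_S\|\le C\sqrt{L\delta}$, this proves \eqref{eq:cavity}.

\emph{The case $M\subseteq\hS$.} Here $\hS$ is the best subset containing $M$. For $S\supseteq M$, the quantities $r_S$ and $(b_S)_{M^c}$ are determined by $M$ and $(I-P_M)[X_{M^c},v]$. Let the columns of $Q=Q(X_M)$ be an orthonormal basis of the span of $X_M$. Then $G=X_{M^c}'Q$ is standard Gaussian and independent of these quantities. Set
\[
\zeta_S=\sqrt\theta\big(Q'Y-G'(b_S)_{M^c}\big),\qquad h_S=-\sqrt\theta\,(b_S-\hb)_{M^c}.
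\]
Removing $M$ from $S$ amounts to adding the $L$ observations $(G',Q'Y)$ to the projected regression on $U=S\setminus M$. This raises the residual sum of squares by
\[
\theta^{-1}\zeta_S'(I_L+G_U'B_UG_U)^{-1}\zeta_S,\qquad B_U=(X_U'(I-P_M)X_U)^{-1},
\]
where $G_U$ consists of the rows of $G$ indexed by $U$. The matrix $B_U$ is a principal submatrix of $(X_S'X_S)^{-1}$. So (G1), \eqref{eq:card} and \eqref{eq:trace} give $I_L+G_U'B_UG_U=\theta^{-1}I_L+o_*(1)$ uniformly, which proves \eqref{eq:cavity}.

On $E$, inequality \eqref{eq:add} gives $0\le\Gamma(\hS\triangle M)\le1+o(1)$. Hence $|\|\zeta_{\hS}\|^2-\lambda L|\le1+o_*(1)$. Let $w_h$ be the width of $\{h_S:S\in\cN_M\}$. By (G2), $c\,w(\cN_M)\le w_h\le CW$. Also by (G2), all $S\in\cN_M$ satisfy $\|\zeta_S-\zeta_{\hS}\|\le w_h+o_*(1)$, and some $S\in\cN_M$ satisfies $\pm\zeta_{\hS}'(\zeta_S-\zeta_{\hS})\ge w_h\|\zeta_{\hS}\|-o_*(1)$. For this $S$, \eqref{eq:cavity} yields
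\[
0\le\Gamma(S\triangle M)\le R+1-2w_h\sqrt{\lambda L-1}+C^2W^2+o_*(1).
\]
If $L$ is large enough in terms of $R$, $W$ and $\eps$, this is incompatible with $w(\cN_M)\ge\eps/2$. Therefore $\lim_{\delta\to0}\limsup_n\P(E)=0$.

If $N_{1/L}\ge\chi n$, then at least $\chi n/2$ of these variables lie on the same side of $\hS$. So $M$ meets the requirements of $E$ with conditional probability at least $(\chi/3)^L$ for large $n$. It follows that
\[
\lim_{\delta\to0}\limsup_n\P\big(\eps<w(\cN)\le W,\ N_{1/L}\ge\chi n\big)=0\quad\text{for every }\chi>0,
\]
and Lemma~\ref{lem:soft} finishes the proof.\qed

\subsection{Proofs of Lemmas~\ref{lem:soft} and \ref{lem:opt}}

Both proofs move the data along lines that affect one variable only. Assume $\Omega_X$. Let $e_j$ be the unit vector in the direction of $(I-P_{[p]\setminus j})X_j$, and put $t_j=e_j'Y$. Given $X$ and $Y-t_je_j$, the variable $t_j$ is normal with unit variance and bounded mean. We call the samples obtained by varying $t_j$ a \emph{$j$-line}. The conditional density of $t_j$ is bounded below on bounded sets, which gives the following principle.
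\begin{enumerate}
\item[(P)] Let $E\subseteq\Omega_X$. Suppose that every $j$-line that meets $E$ contains an interval of length $\ell$ which lies in $E'\cap\{|t_j|\le C\}$. Then $\P(E)\le C'\P(E')/\ell$, where $C'$ depends on $C$.
\end{enumerate}

Along a $j$-line and for $S\not\ni j$, the quantity $H(S)-t_j^2$ is constant, and so is
\[
\Lambda_j(S)=H(S)-\min_{U\not\ni j}H(U)\ge0 .
\]
Moreover, $z_j(S)$ is affine in $t_j$, with slope in $[c_*,1]$ for a constant $c_*>0$. Hence
\[
f_j=\min_{S\ni j}H(S)-\min_{S\not\ni j}H(S)=\min_{S\not\ni j}\{\Lambda_j(S)+\lambda-z_j(S)^2\}
\]
is concave in $t_j$. Variable $j$ is excluded on the interval $\{f_j>0\}$. On this interval, $\hS$ and the $\Gamma_l$, $l\ne j$, are constant, and $|z_j(\hS)|<\sqrt\lambda$. So its length is at most $2\sqrt\lambda/c_*$. If it is not empty, we call its right endpoint $t_j^+$. Wherever $f_j\le\lambda/2$, every minimizing $S$ has $z_j(S)^2\ge\lambda/2$, so the one-sided derivatives of $f_j$ are at least $c$ in modulus. In particular,
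\begin{equation}\label{eq:anti}
\P(|f_j|\le\nu,\ \Omega_X)\le C\nu\qquad\text{for }\nu\le\lambda/2 .
\end{equation}
Finally, $\sum_jt_j^2\le Cn\|b_{[p]}\|^2\le Cn$ on $\Omega$. By Lemma~\ref{lem:elem}, there is thus a constant $C_1$ such that, with probability tending to one,
\begin{equation}\label{eq:inactive}
\#\{j\notin\hS:|t_j|\le C_1\}\ge cn .
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:soft}]
If the claim fails, then $\P(N_\eps\le\chi_nn)\ge c_1>0$ along a subsequence, for some $\chi_n\to0$.

\emph{Step 1: Regular variables.} Let $C_2=2\sqrt\lambda/c_*+1$. Call an index $j$ counted in \eqref{eq:inactive} \emph{regular} if, for every $S\not\ni j$,
\[
\Gamma(S)\le(|z_j(S)|+C_2)^2\quad\text{implies}\quad(|z_j(S)|+C_2)^2\le R .
\]
Suppose that some $S$ violates this, and put $y=|z_j(S)|+C_2>\sqrt R$. On an interval of unit length within bounded distance of $t_j$, we then have $|z_j(S)|\ge y+1$. There $f_j\le\lambda-2y$. For large $R$ this means $j\in\hS$ and $z_j(\hS)^2\ge\lambda-f_j\ge2\sqrt R$. On $\Omega_X$ we have $\sum_jz_j(\hS)^2\le C\|Y\|^2$. By (P), the expected number of irregular indices on $\Omega_X$ is therefore at most $Cn/\sqrt R$.

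We fix $R$ so large that, with probability at least $c_1/2$, the following all hold: $\Omega$, \eqref{eq:rip}, $N_\eps\le\chi_nn$, and at least $cn$ indices are regular. From now on, constants may depend on $R$ and $\eps$.

\emph{Step 2: Variables that enter with a small rearrangement.} Let $\ell_n=2\chi_nn+4R/\eps=o(n)$. Let $E_j$ be the event that
\begin{itemize}
\item $\Omega_X$ and \eqref{eq:rip} hold, and $N_\eps\le\chi_nn$;
\item $j\notin\hS$, $|t_j|\le C_1+1$ and $\Gamma_j>\eps$;
\item every $S\not\ni j$ that attains the minimum in $f_j$ at $t_j^+$ has $\Lambda_j(S)\le R$ and $|S\triangle\hS|\le\ell_n$.
\end{itemize}
We claim that
\begin{equation}\label{eq:many}
\liminf_n\frac1n\sum_j\P(E_j)>0 .
\end{equation}
Take a sample as at the end of Step 1 and a regular $j$, and pass to $T_n^K$. There, any minimizing $S$ at $t_j^+$ has $\Gamma^K(S)=\Lambda_j^K(S)\le(|z_j(S)|+C_2)^2$, by \eqref{eq:pert} and the choice of $C_2$. Since $\Gamma\le\Gamma^K$, regularity gives $\Gamma^K(S)\le R$. So $S\in\cN(R,2R/K)$ and $\ell:=|S\triangle\hS|\le Cn/K$. For a large fixed $K$, inequality \eqref{eq:add} for the original sample gives
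\[
\eps(\ell-\chi_nn)\le\sum_{l\in S\triangle\hS}\Gamma_l\le2R+\eps\ell/2,
\]
that is, $\ell\le\ell_n$. Furthermore, $N_\eps^K\le N_\eps$, and by Lemma~\ref{lem:contig} the sample $T_n^K$ satisfies $\Omega_X$ and \eqref{eq:rip} with probability tending to one. Thus $T_n^K$ lies in at least $cn$ of the events $E_j$ with probability bounded away from zero. By Lemma~\ref{lem:contig} so does $T_n$, which proves \eqref{eq:many}.

\emph{Step 3: Counting ties.} Let $E_j'$ be the part of $E_j$ on which $\Gamma_j$ has a limit below $\eps/2$ as $t_j\uparrow t_j^+$, and let $E_j''=E_j\setminus E_j'$. On $\{f_j>0\}$, the function $\Gamma_j=\lambda-z_j(\hS)^2$ is concave and $2\sqrt\lambda$-Lipschitz in $t_j$. A line that meets $E_j'$ therefore contains an interval of length $c$ on which $\Gamma_j\le\eps$ and $N_\eps\le\chi_nn+1$. By (P),
\[
\sum_j\P(E_j')\le C\,\E\big[N_\eps\mathbf 1\{N_\eps\le\chi_nn+1\}\big]=o(n).
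\]

Let $S^*$ denote the second best subset, with ties broken by a fixed rule, and put $M=S^*\triangle\hS$. Let $A_j(\nu)$ be the event that $\Omega_X$ and \eqref{eq:rip} hold and that
\[
\Gamma(S^*)\le\nu,\qquad|M|\le\ell_n+1,\qquad j\in M,\qquad\Gamma_j\ge\eps/2 .
\]
Consider a line that meets $E_j''$. Almost surely $\Lambda_j(S)>0$ for all $S\ne\hS$ avoiding $j$. Just to the left of $t_j^+$ we thus have $S^*=S\cup j$, where $S$ is a minimizer at $t_j^+$. There we also have $\Gamma_j\ge\eps/2$ and $\Gamma(S^*)=f_j\le2\sqrt{R+\lambda}\,(t_j^+-t_j)$. So for all small $\nu$, the line contains an interval of length $c\nu$ in $A_j(\nu)$. Fatou's lemma and the argument for (P) give
\[
\P(E_j'')\le C\liminf_{\nu\to0}\P(A_j(\nu))/\nu .
\]
Put $\psi_n=\psi((\ell_n+1)/n)\to0$. By \eqref{eq:add}, the number of $j$ for which $A_j(\nu)$ occurs is at most $C(\nu+\psi_n)|M|$. Moreover, $\Gamma(S^*)\le\nu$ implies $|f_l|\le\nu$ for every $l\in M$. By \eqref{eq:anti},
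\[
\sum_j\P(A_j(\nu))\le C(\nu+\psi_n)\sum_l\P(|f_l|\le\nu,\ \Omega_X)\le C(\nu+\psi_n)n\nu .
\]
Hence $\sum_j\P(E_j'')\le C\psi_nn=o(n)$. Together with the bound for the $E_j'$, this contradicts \eqref{eq:many}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:opt}]
Regard $\min_SH(S)$ as a function of the standard Gaussian matrix $Z=[X,v]$. With $h=((\beta-\hb)',1)'$ we have $\hr=Zh$ and $\|h\|=\tau$. Wherever $\hS$ is unique, the gradient of this function is $2\hr h'$. Under a perturbation $\dot Z$, its second order term is
\[
\|\dot Zh\|^2-(X_{\hS}'\dot Zh+\dot Z_{\hS}'\hr)'B(X_{\hS}'\dot Zh+\dot Z_{\hS}'\hr),\qquad B=(X_{\hS}'X_{\hS})^{-1}.
\]
Since $X_{\hS}'\hr=0$, the pointwise divergence of $\hr h'$ equals $n\theta\tau^2-\|\hr\|^2\trace B$.

Along almost every line in a given direction, $\min_SH(S)$ is a minimum of finitely many smooth rational functions. Its derivative therefore has finitely many jumps, all downward. For such a derivative $f$ and a standard normal $N$, integration by parts gives
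\begin{equation}\label{eq:stein}
\E f'(N)-\E Nf(N)=\sum_t|f(t+)-f(t-)|\,\Phi'(t)\ge0 .
\end{equation}
Inverse Wishart moments bound the second moments of all our variables by powers of $n$. This justifies the integrations, and it shows that $\Omega^c$ contributes $o(1)$ to the expectations below.

By \eqref{eq:stein}, the quadratic form
\[
\mathcal Q(e)=\E\big[e'(I-P_{\hS})e-(e'v)(e'\hr)\mid X\big],\qquad e\in\R^n,
\]
is positive semidefinite. Along a $j$-line, $e_j'\hr$ jumps down by at least $c$ at $t_j^+$. So on $\Omega_X$ we have $\mathcal Q(e_j)\ge c\,\P(j\notin\hS,|t_j|\le C_1\mid X)$. The $e_j$ are the normalized columns of $X(X'X)^{-1}$, whence $\|\sum_je_je_j'\|\le C$ and $\trace\mathcal Q\ge c\sum_j\mathcal Q(e_j)$. By \eqref{eq:inactive}, $\E\trace\mathcal Q\ge cn$.

Now sum \eqref{eq:stein} over all entries of $Z$. The entries of $v$ contribute $\E\trace\mathcal Q$, and the others contribute non-negative amounts. Hence
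\[
\E\big[n\theta\tau^2-\|\hr\|^2(1+\trace B)\big]\ge cn .
\]
By \eqref{eq:trace}, this gives $\E[\theta(\tau^2-\bar\tau^2)\mathbf 1_\Omega]\ge c$ for large $n$. Since $1\le\tau\le C$ on $\Omega$, the first claim follows.

Next, let $\beta=0$ and $1-\kappa\le\lambda$. With probability tending to one, $\|\hr\|^2\le\|r_{[p]}\|^2+\lambda p\le3\lambda n$, so that $\bar\tau^2\le3\lambda/\theta^2$. Fix a small $\vartheta>0$. If $\theta>\vartheta$, then $\bar\tau^2/\tau^2\le3\lambda/\vartheta^2$.

Consider a fixed $S$ with $\theta_S:=1-|S|/n\le\vartheta$. The direction of $b_S$ is uniform in $\R^S$. Writing it as a normalized Gaussian vector and applying Chernoff's bound, we find an absolute constant $c_2>0$ such that, for $t\in(0,1)$,
\[
\P\Big(\#\{j\in S:|(b_S)_j|\le t\|b_S\|/\sqrt n\}<c_2tn\Big)\le2e^{-c_2tn}.
\]
Take $t=2c_2^{-1}\psi(\theta_S)^2$. There are at most $\exp(n\psi(\theta_S)^2)$ subsets of size $|S|$, and $\theta_S\ge1-p/n$. So with probability tending to one, none of these events occurs.

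By \eqref{eq:trace}, all but $O(\sqrt n)$ diagonal entries of $B$ are at least $1/(2n\theta)$. Moreover, $\hb_j^2=z_j(\hS)^2B_{jj}\ge\lambda B_{jj}$ for $j\in\hS$. If $\theta\le\vartheta$, some $j\in\hS$ therefore satisfies $\lambda/(2n\theta)\le\hb_j^2\le t^2\tau^2/n$, and
\[
\bar\tau^2/\tau^2\le6t^2/\theta=24c_2^{-2}\,\theta\log^2(e/\theta).
\]
Choosing first $\vartheta$ and then $\lambda$ small makes both bounds on $\bar\tau/\tau$ arbitrarily small.
\end{proof}

\section{Auxiliary results}\label{sec:aux}

We use two standard facts about a standard Gaussian $N\times L$ matrix $G$ with $N\le n$; see Vershynin (2018, Sections~6.2, 7.2 and 11.2).
\begin{enumerate}
\item[(G1)] If $B$ is symmetric and $x\ge L$, then $\|G'BG-\trace(B)I_L\|\le C\|B\|(\sqrt{nx}+x)$ with probability at least $1-2e^{-x}$. This is the Hanson--Wright inequality combined with a net of the sphere.
\item[(G2)] A map with Lipschitz constant $\ell$ multiplies the Gaussian width of a set by at most $\ell$ (Sudakov--Fernique). Moreover, by the two-sided Chevet inequality,
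\[
\E\sup_{\|u\|=1}\Big|\max_{h\in\mathcal H}h'Gu-w(\mathcal H)\Big|\le C\sqrt L\max_{h\in\mathcal H}\|h\| .
\]
\end{enumerate}

Assume (C2) with $\sigma=1$. Let $\Omega_X$ be the event that the singular values of $X/\sqrt n$, with or without any one fold, lie in $[c,C]$, and that
\begin{equation}\label{eq:trace}
\Big|\sum_{j\in U}\big((X_S'X_S)^{-1}\big)_{jj}-\frac{|U|}{n-|S|}\Big|\le\frac C{\sqrt n}\qquad\text{for all }U\subseteq S\subseteq[p].
\end{equation}
Let $\Omega$ be the event that, in addition, the same singular value bounds hold for $[X,v]$.

For suitable constants, $\P(\Omega^c)\le Ce^{-cn}$. For the singular values this is classical. The sum in \eqref{eq:trace} has mean $|U|/(n-|S|-1)$, and it is $C/n$-Lipschitz in $X$, in Frobenius norm, on the set where the singular value bounds hold. Extending it from this set to a Lipschitz function changes its mean by an exponentially small amount. Gaussian concentration and a union bound over the $3^p$ pairs $(U,S)$ give \eqref{eq:trace}.

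For a fixed $A\subseteq[p]$, there is a standard Gaussian $n\times|A|$ matrix $G$ such that
\begin{equation}\label{eq:fresh}
G\text{ is independent of }(X_{A^c},Y),\qquad\|X_A-G\|\le C\sqrt{|A|}\ \text{ on }\Omega .
\end{equation}
Indeed, multiply $[X_A,v]$ from the right by the planar rotation that turns its last column into a positive multiple of $X_A\beta_A+v$, and let $G$ consist of the other columns. This rotation is within $\|\beta_A\|\le B_0\sqrt{|A|/n}$ of the identity.

\begin{lemma}\label{lem:elem}
On $\Omega_X$, every $S$ satisfies $|S\triangle\hS|\le C(nd(S)+\Gamma(S))$. Moreover, $p-|\hS|\ge cn$ with probability tending to one.
\end{lemma}

\begin{proof}
For $j\in\hS$ we have $z_j(\hS)^2\ge\lambda$, and hence $|\hb_j|\ge c_3/\sqrt n$ for a constant $c_3>0$. For $j\notin\hS$ we have $|X_j'\hr|\le C\sqrt n$. Put $A=S\setminus\hS$ and $D=\hS\setminus S$. The first bound gives $|D|\le Cnd(S)$. The second, inserted into
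\[
\Gamma(S)=nd(S)-2\hr'X_A(b_S)_A+\lambda(|A|-|D|),
\]
gives $\lambda|A|\le\Gamma(S)+\lambda|D|+C\sqrt{|A|\,nd(S)}$. The first claim follows.

The function $\phi(b)=(\sum_j(c_3/\sqrt n-|b_j|)_+^2)^{1/2}$ is $1$-Lipschitz, and $\phi(\hb)^2=c_3^2(p-|\hS|)/n$. Also,
\[
cn\|\hb-b_{[p]}\|^2\le\|\hr\|^2-\|r_{[p]}\|^2\le\lambda(p-|\hS|).
\]
Hence $\phi(b_{[p]})^2\le C(p-|\hS|)/n$. Given $X$ in $\Omega_X$, the coordinates of $\sqrt n\,b_{[p]}$ are normal, with bounded means and with variances in $[c,C]$. So $\phi(b_{[p]})$ has conditional second moment at least $c$. By Gaussian concentration, its conditional variance is at most $C/n$. This proves the second claim.
\end{proof}

\begin{lemma}\label{lem:apriori}
Let $\Omega_0\supseteq\Omega$ be the event that the singular values of $[X,v]/\sqrt n$ lie in $[c,C]$. For any sufficiently large constant $C_0$, the variable
\[
\Xi=\sup_{\|b\|\le C_0}\{|x_0'(b-\hb)|-\Gamma(b)\}
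\]
is non-negative on $\Omega_0$, and $\E[\Xi^4\mathbf 1_{\Omega_0}]=O(1)$.
\end{lemma}

\begin{proof}
Condition on an $X$ that satisfies the singular value bounds. For a constant $t$ and an independent standard normal vector $g$, replace $v$ by $v^*=\sqrt{1-t^2/n}\,v+tg/\sqrt n$. This changes $\min H$ by $V_1-V_2$, where
\[
V_1=2(v^*-v)'\hr+\|v^*-v\|^2,\qquad V_2=\sup_b\{2(v^*-v)'X(b-\hb)-\Gamma(b)\}\ge0 .
\]
Since $\|\hr\|\le\|Y\|$, we have $\E V_1^4=O(1)$. The pair $(v,v^*)$ is exchangeable, so $V_1-V_2$ has a symmetric law. It is also at most $V_1$. Therefore $\E V_2^4=O(1)$. On $\Omega_0$,
\[
0\le\sup_{\|b\|\le C_0}\big\{(2tX'g/\sqrt n)'(b-\hb)-\Gamma(b)\big\}\le V_2+O(1).
\]
For large $t$, the vector $2tX'g/\sqrt n$ is distributed as $\pm x_0$ plus an independent centered Gaussian vector. The supremum is a convex function of this vector, and Jensen's inequality gives the claim.
\end{proof}

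\begin{lemma}\label{lem:rip}
There is a constant $\delta_0>0$ such that, with probability tending to one,
\begin{equation}\label{eq:rip}
\Big\|\frac{X_M'(I-P_{\hS\setminus M})X_M}{n\theta}-I\Big\|\le C\psi(|M|/n)\qquad\text{whenever }1\le|M|\le\delta_0n .
\end{equation}
This is a property of $(X,\hS)$ alone. It implies, for the same sets $M$, that
\begin{equation}\label{eq:add}
\Big|\Gamma(\hS\triangle M)-\sum_{j\in M}\Gamma_j\Big|\le C\psi(|M|/n)\sum_{j\in M}(1+\Gamma_j).
\end{equation}
\end{lemma}

\begin{proof}
Fix disjoint sets $A$ and $D$, and put $M=A\cup D$, $\ell=|M|\le\delta_0n$ and $x=3\ell\log(en/\ell)$. Let $U\subseteq M^c$ minimize $H(U\cup D)$. If $M\cap\hS=D$, then $U=\hS\setminus M$. We show that, on $\Omega$ and outside an event of probability $Ce^{-x}$,
\begin{equation}\label{eq:block}
\|X_M'(I-P_U)X_M-(n-|U|)I\|\le C\sqrt{nx}.
\end{equation}
There are at most $(en/\ell)^{2\ell}$ pairs $(A,D)$ of total size $\ell$, and $\sum_{\ell\le n}(en/\ell)^{-\ell}\to0$. So \eqref{eq:rip} follows from \eqref{eq:block}.

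The set $U$ is determined by $(X_{A^c},Y)$, and is therefore independent of the matrix $G$ in \eqref{eq:fresh}. By (G1), the $(A,A)$ block satisfies \eqref{eq:block}. Given $(X_{A^c},Y)$, the matrix $G'(I-P_U)X_D$ is distributed as a standard Gaussian $|A|\times|D|$ matrix times a matrix of norm at most $\|X_D\|$. This bounds the $(A,D)$ block.

For the $(D,D)$ block, let $Q=X_D(X_D'X_D)^{-1/2}$. The set $U$ and the matrix $B=(X_U'(I-P_D)X_U)^{-1}$ are determined by $(I-P_D)[X_{D^c},v]$. Given this matrix and $X_D$, the matrix $G_U=X_U'Q$ is standard Gaussian. By the Woodbury identity, (G1) and \eqref{eq:trace},
\[
Q'(I-P_U)Q=(I+G_U'BG_U)^{-1}=(1-|U|/n)I+O(\sqrt{x/n}).
\]
Since also $X_D'X_D=nI+O(\sqrt{nx})$ by (G1), we obtain \eqref{eq:block}.

For \eqref{eq:add}, put $U=\hS\setminus M$, $D=M\cap\hS$ and $A=M\setminus\hS$. Let $V=X_M'(I-P_U)X_M/(n\theta)$ and $\zeta=X_M'r_U/\sqrt{n\theta}$. The norm $\iota=\|V-I\|$ is small if $\delta_0$ is small. For $M'\subseteq M$,
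\[
H(U\cup M')=H(U)+\lambda|M'|-\zeta_{M'}'(V_{M'M'})^{-1}\zeta_{M'} .
\]
Taking $M'=A$ and $M'=D$ gives
\[
\Gamma(\hS\triangle M)=\sum_{j\in A}(\lambda-\zeta_j^2)+\sum_{j\in D}(\zeta_j^2-\lambda)+O(\iota\|\zeta\|^2).
\]
Up to coordinatewise factors $1+O(\iota)$, the vector $z=(z_j(\hS))_{j\in M}$ equals $(V_{DD})^{-1}\zeta_D$ on $D$ and $\zeta_A-V_{AD}(V_{DD})^{-1}\zeta_D$ on $A$. Hence $\|z-\zeta\|\le C\iota\|\zeta\|$, so $\|\zeta\|\le2\|z\|$ and $\sum_{j\in M}|z_j^2-\zeta_j^2|\le C\iota\|z\|^2$. Finally, $\Gamma_j=\lambda-z_j^2$ on $A$ and $\Gamma_j=z_j^2-\lambda$ on $D$, and $\|z\|^2\le\sum_{j\in M}(\lambda+\Gamma_j)$. This proves \eqref{eq:add}.
\end{proof}

\end{document}
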